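\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{lemma}{{\bf \sc Lemma}}
\newtheorem{corollary}{{\bf \sc Corollary}}
\newtheorem{proposition}{{\bf \sc Proposition}}
\newtheorem{assumption}{{\bf \sc Assumption}}
\def\eproof{\hbox{\hskip3pt\vrule width4pt height8pt depth1.5pt}}
\def\E{{\mathrm{E}}}
\def\F{{\mathcal{F}}}
\allowdisplaybreaks

\begin{document}

\title{The Failure of Sequential Social Learning with Uncertain Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian agents with unbounded private signals act in sequence, and each sees a noisy report of every earlier action. If the mutation rates are known, they learn the state with probability one. We prove that under any smooth uncertainty about the relative mutation rates, however slight, they learn it with probability \emph{zero}. The result requires a tail condition that is met by Gaussian signals and beta-distributed beliefs. Disagreement is then permanent, and a large majority can be wrong forever.
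\end{abstract}

\section{Introduction}

In the standard model of sequential social learning, we show that slight uncertainty about noise in communication turns almost sure learning into almost sure failure. Agents have a common and correct prior, the same preferences, and private signals of unbounded strength. Each of them hears from every predecessor.

In our model, agents choose one at a time between two actions, such as whether to adopt a treatment. A report of each choice is added to a public record. Reports sometimes mutate, so that an adoption is recorded as a rejection or the reverse. Agents know the total amount of noise, but they are slightly unsure how it divides between the two directions. We ask whether the record eventually reveals which action is better.

With known mutation rates it does \citep{smith2000}. However confident society becomes, some agents have signals strong enough to make them dissent. Dissent is more frequent when the consensus is wrong, and a long record exposes the difference.

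With uncertain rates, a given frequency of dissenting reports has two explanations. The consensus may be wrong, or it may be right and slightly more reports may be garbled against it. This alone need not stop learning. Behavior changes as the public belief changes while the mutation rates stay fixed, so the \emph{time pattern} of dissent could separate the two explanations. Whether it does is an equilibrium question: beliefs move only if the record is informative, and the record stays informative only if beliefs keep moving.

Our main result, Proposition \ref{main}, is that this process stalls with probability one. The public belief converges to a limit strictly between 0 and 1, and no event in the infinite record can establish the state. The reason is a barrier that society builds for itself. Once the public belief is strong, there is typically a nearby belief at which the next report would be uninformative. This confounding belief is determined by past behavior. It follows the public belief around, and the public belief can hardly ever cross it.

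We also show that the loss can be total. If reports are relayed through long chains before they reach the record, then for any prior other than $1/2$ the public belief never leaves a small neighborhood of that prior (Proposition \ref{long}). With known rates, the same society would learn the state.

\subsection{Related Literature}

Our starting point is \cite{jmm2026}, whose model of mutations and of uncertainty about them we adopt. Their messages are relayed copies of exogenous signals, and they show that learning fails in the limit as the distance to the sources grows. At a fixed distance, small enough uncertainty is harmless in their model. They conclude by suggesting that established results on social learning be reexamined in the presence of noise. We do this for the central result of that literature, and find that the identification problem arises \emph{at distance one}, because equilibrium behavior shrinks the signal until it is hidden by the uncertainty. \cite{acy2016} study a related failure of identification with exogenous signals.

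The sequential model is due to \cite{banerjee1992} and \cite{bhw1992}. \cite{smith2000} show that unbounded signals yield complete learning, even with noise of known intensity, and \cite{adlo2011} extend the noiseless result to networks. Known noise can make learning slow \citep{vives1993}. \cite{zhao2026} gives a condition on the garbling of predecessors' actions that characterizes learning when the garbled observations are conditionally independent. In our model a single unknown parameter affects all reports.

\cite{fii2020,fii2023} show that social learning can break down under arbitrarily small \emph{misspecification}, while \cite{bohren2021} give conditions under which it is robust. Our agents are not misspecified. They know what they do not know and update on it correctly. \cite{huang2024} also studies correctly specified agents, who are unsure whether their signals are informative, and asks whether they learn about that informativeness.

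Confounding beliefs appear in \cite{mclennan1984} and \cite{smith2000}. The idea that a posterior may be unable to jump over one is due to that literature; see also \cite{hkz2012}. In those models the confounding belief is fixed by the primitives, and in \cite{smith2000} it arises from differences in preferences. Here it moves with the posterior over a continuous parameter, it is only an approximate barrier, and the failure has probability one.

\section{The Base Model of Sequential Learning from Noisy Messages}

The state is $\omega\in\{0,1\}$, and $\theta\in(0,1)$ is the prior probability that it is 1. Agents $t=1,2,\ldots$ each choose an action $a_t\in\{0,1\}$ and want it to match the state.

Agent $t$ observes a private signal with log-likelihood ratio $\lambda_t$. Given $\omega$, the $\lambda_t$ are i.i.d.\ with distribution $F_\omega$ and density $f_\omega$, so that $f_1(x)=e^xf_0(x)$.

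\begin{assumption}\label{signals}
The density $f_0$ is positive and continuously differentiable on $\mathbb{R}$. As $x\to-\infty$,
\[
\frac{f_0'(x)F_0(x)}{f_0(x)^2}\to1
\qquad\text{and}\qquad
\liminf\frac{f_0(x)}{F_0(x)}>0 .
\]
The same holds when the labels of the states are exchanged, that is, for the distribution $1-F_1(-x)$.
\end{assumption}

Thus signals are unbounded. The first limit is the von Mises regularity condition, and the second says that the tails are at most exponential. Both hold for Gaussian signals and for private beliefs with a uniform or any other symmetric beta distribution.

Each action generates a message $m_t\in\{0,1\}$. Independently across agents, a 0 mutates to a 1 with probability $\mu_{01}$, and a 1 mutates to a 0 with probability $\mu_{10}$. Agent $t$ sees the record $m_1,\ldots,m_{t-1}$. Following \cite{jmm2026}, let
\[
M=1-\mu_{01}-\mu_{10}\in(0,1),\qquad \rho=\frac{\mu_{01}}{\mu_{01}+\mu_{10}} .
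\]
Agents know $M$ and share a correct prior over $\rho$.

\begin{assumption}\label{prior}
The ratio $\rho$ is independent of the state and the signals. It has a bounded density that is positive and locally Lipschitz on an interval $(\rho_-,\rho_+)$, where $0<\rho_-<\rho_+<1$, and is zero elsewhere.
\end{assumption}

The interval may be arbitrarily short. It is convenient to work with $\nu=\mu_{10}=(1-M)(1-\rho)$, whose support we denote by $[\nu_-,\nu_+]$.

Let $b_t=\Pr(\omega=1\mid m_1,\ldots,m_t)$ be the public belief, and let $L_t=\log\frac{b_t}{1-b_t}$. Agent $t+1$ chooses action 1 exactly when $L_t+\lambda_{t+1}>0$. Ties have probability zero, so equilibrium play is almost surely unique. Given the record, $\omega$ and $\nu$, the next message is 0 with probability
\[
\nu+v_\omega(L_t),\qquad\text{where } v_\omega(L)=MF_\omega(-L).
\]
The state therefore shifts the frequency of 0 messages by
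\[
w(L)=v_0(L)-v_1(L).
\]
This gap is positive for every $L$. It is largest at $L=0$ and decreases to zero as $|L|$ grows.

\section{Learning from the Public Record}

\subsection{Learning with Known Mutation Rates}

We begin with the benchmark, which is a case of the results of \cite{smith2000}.

\begin{lemma}\label{known}
Suppose that Assumption \ref{signals} holds and that $\rho\in(0,1)$ is known. Then $b_t\to\omega$ with probability one.
\end{lemma}

Since $w$ is always positive, every message is informative, and the belief cannot come to rest short of certainty.

\subsection{The Failure of Learning with Uncertain Mutation Rates}

\begin{proposition}\label{main}
Suppose that Assumptions \ref{signals} and \ref{prior} hold. Then, with probability one, $b_t$ converges to a limit $b_\infty$ with
\[
0<b_\infty<1 .
\]
Equivalently, the distributions of the infinite record in the two states are mutually absolutely continuous.
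\end{proposition}

Proposition \ref{main} holds for every level of noise and every degree of uncertainty about its direction. It says more than that learning sometimes fails: complete learning almost never happens. Any feature of the infinite record that has positive probability in one state has positive probability in the other.

\subsection{Confounding Beliefs and the Lack of Identification}\label{intuition}

Let $\nu_t^\omega$ be the posterior mean of $\nu$ given $t$ messages and given that the state is $\omega$. Then $q_t^\omega=\nu_t^\omega+v_\omega(L_t)$ is the predicted probability, in state $\omega$, that the next message is 0. The two predictions differ by
\begin{equation}\label{gap}
D_t=q_t^1-q_t^0=c_t-w(L_t),\qquad\text{where } c_t=\nu_t^1-\nu_t^0 .
\end{equation}
Here $c_t$ is the extra rate of mutation toward 0 that is needed to explain the record if the state is 1. The next message moves $L_t$ by an amount of order $|D_t|$.

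The rest of this subsection is heuristic. Suppose that the public belief strongly favors state 1. After many messages, $c_t$ is close to the average of the past gaps $w(L_s)$. Let $L_t^*>0$ solve $w(L_t^*)=c_t$. This is the confounding belief, at which $D_t=0$. Because $w$ is nearly flat, each step of $L_t$ is a small fraction of its distance from $L_t^*$, so $L_t$ does not jump over $L_t^*$. Because $c_t$ is a running average, $L_t^*$ moves only toward $L_t$.

If $L_t<L_t^*$, the belief is therefore capped forever. If $L_t>L_t^*$, it can never fall below the current $L_t^*$, even when the state is 0. So whenever $L_t$ is within a bounded distance of $L_t^*$, there is a chance, bounded away from zero, that learning stalls. To avoid this, the belief would have to run far ahead of $L_t^*$, so that the current gap is a small fraction of its past average. But then that average falls almost as fast as $1/t$, the sum $\sum_tD_t^2$ converges, and the record contains only finitely much information.

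The difficulty is that the barrier is not exact. Each message also moves $\nu_t^1$ and $\nu_t^0$, by slightly different amounts, and this can push $D_t$ across zero. There are infinitely many opportunities for such a crossing. The proof shows that their cumulative effect is small relative to the height of the barrier.

\subsection{Permanent Disagreement and Mistaken Majorities}

\cite{golub2016} ask for rational explanations of long-run disagreement. Proposition \ref{main} provides one for agents who all see the same infinitely growing body of evidence.

\begin{corollary}\label{disagree}
Suppose that Assumptions \ref{signals} and \ref{prior} hold.
\begin{enumerate}
\item With probability one, the fraction of agents who take the wrong action converges to a limit strictly between 0 and 1.
\item Fix $M$, $\theta$, the signals, and $\eta>0$. If $\rho_+-\rho_-$ is small enough, then the expected value of this limit is below $\eta$, but in each state the limit exceeds $1-\eta$ with positive probability.
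\end{enumerate}
\end{corollary}

Late agents have log-odds close to $L_\infty+\lambda_t$, so their private signals never stop mattering. Slight uncertainty makes a mistaken near-consensus rare, but it also makes one permanent when it occurs.

\section{Learning from Relayed Messages}

\subsection{The Failure of Learning Along Long Chains}

By Corollary \ref{disagree}, the expected loss is small if uncertainty is small relative to $M$. Now suppose that each report passes through $T$ noisy steps before entering the record. This replaces $M$ by $M^T$ and leaves $\rho$ unchanged \citep[Lemma 1]{jmm2026}. Long chains thus correspond to small $M$.

\begin{proposition}\label{long}
Fix signals and a prior over $\rho$ that satisfy Assumptions \ref{signals} and \ref{prior}, and let $\theta\neq1/2$. As $M\to0$,
\[
\sup_{t\ge0}|b_t-\theta|\to0\quad\text{in probability.}
\]
\end{proposition}

Agents then do essentially no better than they would in isolation, although by Lemma \ref{known} they would learn the state for every $M$ if they knew $\rho$. Proposition \ref{long} is the equilibrium counterpart of the main result of \cite{jmm2026}. It does not follow from theirs, because here the distribution of messages responds to the record and so could help to identify $\rho$.

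\subsection{Restoring Identification}

Finite outside evidence about the noise does not restore learning. After any finite sample of mutations of known messages, the posterior over $\rho$ still satisfies Assumption \ref{prior}. Withholding the record from a few agents, a device studied by \cite{sgroi2002}, does restore it.

\begin{proposition}\label{restore}
Suppose that $\nu_+-\nu_-<w(L_0)$, and that infinitely many agents, at dates known in advance, act without seeing the record. Then $b_t\to\omega$ with probability one.
\end{proposition}

These agents may have density zero. So a society can learn by showing its members less.

\section{Concluding Remarks}

Complete learning from unbounded signals relies on reading ever rarer dissent from the record. We showed that this reading requires exact knowledge of the noise. Without it, Bayesian agents almost surely stop learning, at a belief that is determined by their own history.

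Our proofs cover a public record with a known total amount of noise. They do not cover mutations that differ across listeners, uncertainty about $M$, or log-likelihood ratios with heavier than exponential tails. Proposition \ref{long} also leaves out the prior $\theta=1/2$, at which $w$ is flat. A natural next question is which observation networks between the complete one and the one in Proposition \ref{restore} permit learning.

\section*{Appendix A: Proofs}

Let $\F_t$ be the history of the first $t$ messages, and let $P_\omega$ denote probability conditional on the state $\omega$, with $\nu$ still random. The assumptions are symmetric in the two states, so we work under $P_1$ throughout. All the probabilities $\nu+v_\omega(L)$ lie in $[\kappa,1-\kappa]$, where $\kappa=(1-M)\min\{\rho_-,1-\rho_+\}$. The letter $C$ denotes constants that may change from line to line.

Let $z_t=1$ if $m_t=0$, and $z_t=0$ otherwise. Write
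\[
\bar z_t=\frac1t\sum_{s=1}^tz_s,\qquad w_t=w(L_t),\qquad \bar w_t=\frac1t\sum_{s=0}^{t-1}w_s,\qquad Q_t=\sum_{s=0}^{t-1}D_s^2 .
\]
The innovation $\xi_{t+1}=z_{t+1}-q_t^1$ has conditional mean zero and conditional variance $V_t=q_t^1(1-q_t^1)$. By Bayes' rule,
\[
e^{-L_{t+1}}=e^{-L_t}\left(1-D_t\xi_{t+1}/V_t\right).
\]
So $e^{-L_t}$ is a positive martingale, and $L_t$ converges to a limit $L_\infty\in(-\infty,\infty]$. The increment $\Delta L=L_{t+1}-L_t$ satisfies
\begin{equation}\label{dL}
\Delta L=\frac{D_t\xi_{t+1}}{V_t}+O(D_t^2),\qquad |D_t|\le|\Delta L|\le C|D_t|,
\end{equation}
and, since its conditional mean is a Kullback--Leibler divergence,
\begin{equation}\label{drift}
2D_t^2\le\E[\Delta L\mid\F_t]\le CD_t^2 .
\end{equation}

Next, let
\[
G_t^\omega=\frac{\mathrm{Var}(\nu\mid\omega,\F_t)}{q_t^\omega(1-q_t^\omega)},\qquad g_t=G_t^1-G_t^0 .
\]
Bayes' rule gives $\nu_{t+1}^\omega=\nu_t^\omega+G_t^\omega(z_{t+1}-q_t^\omega)$. Subtracting the equations for the two states,
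\begin{equation}\label{dc}
c_{t+1}=c_t-G_t^0D_t+g_t\xi_{t+1}.
\end{equation}
By (\ref{gap}), this can be rewritten as
\begin{equation}\label{avg}
(t+1)c_{t+1}-tc_t-w_t=\left(1-(t+1)G_t^0\right)D_t+(t+1)g_t\xi_{t+1}.
\end{equation}

We use the strong law for square-integrable martingales \citep[Chapter 12]{williams1991}: such a martingale converges where the sum of its conditional variances is finite, and is of smaller order than that sum where the sum diverges.

\medskip

\noindent{\bf Proof of Lemma \ref{known}:}
Here $c_t=0$, so $D_t=-w(L_t)$. If $L_\infty$ were finite, (\ref{dL}) would give $w(L_\infty)=0$, which is impossible. Hence $L_t\to\infty$.\eproof

\medskip

The following four lemmas are used in the proofs of Propositions \ref{main} and \ref{long}. The first is a Laplace approximation with an explicit error. Let
\[
A_t=\frac1t\sum_{s=0}^{t-1}\sum_{\omega\in\{0,1\}}|v_\omega(L_s)-v_\omega(L_t)| .
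\]
Call date $t$ \emph{regular}, with constant $C$, if for both $\omega$,
\[
|tG_t^\omega-1|+|D_t|\le C(A_t+t^{-1/2})\le1/2 .
\]

\begin{lemma}\label{laplace}
For every $\eta>0$ there are $C$ and $\eta'>0$, depending only on $\eta$, the prior over $\rho$, and an upper bound below 1 on $M$, with the following property. If $\nu_-+\eta\le\bar z_t\le\nu_+-\eta$ and $\max\{v_0(L_t),A_t,1/t\}\le\eta'$, then date $t$ is regular with constant $C$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{laplace}:}
Fix $\omega$, and put $v=v_\omega(L_t)$, $\bar V=\bar z_t(1-\bar z_t)$ and $\delta=A_t+t^{-1/2}$. The log-likelihood of $\nu=x$ is
\[
\ell(x)=\sum_{s<t}\Big[z_{s+1}\log(x+v_\omega(L_s))+(1-z_{s+1})\log(1-x-v_\omega(L_s))\Big].
\]
On $[\nu_-,\nu_+]$ we have $\ell''\le-t$. Writing $y=x+v$, we also have
\[
\frac{\ell'(x)}t=\frac{\bar z_t-y}{y(1-y)}+O(A_t),\qquad
-\frac{\ell''(x)}t=\frac{\bar z_t}{y^2}+\frac{1-\bar z_t}{(1-y)^2}+O(A_t).
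\]
So the maximizer is $\hat x=\bar z_t-v+O(A_t)$, which is at least $\eta/2$ from the endpoints when $\eta'$ is small. Moreover, $-\ell''(x)/t=1/\bar V+O(A_t+|x-\hat x|)$.

Let $\pi$ be the prior density of $\nu$. For every real $x$ we have $\pi(x)/\pi(\hat x)=1+O(|x-\hat x|)$, by the Lipschitz property near $\hat x$ and by boundedness elsewhere. The posterior density of $\zeta=\sqrt t(\nu-\hat x)$ is proportional to $\pi(x)e^{\ell(x)-\ell(\hat x)}/\pi(\hat x)$. By the preceding bounds and the inequality $|e^{-a}-e^{-b}|\le|a-b|e^{-\min\{a,b\}}$, this function differs from $e^{-\zeta^2/(2\bar V)}$ by at most
\[
C\delta(1+|\zeta|^3)e^{-\zeta^2/2}.
\]
The bound also holds outside the support, where $|\zeta|\ge\eta\sqrt t/2$. Integrating, $\zeta$ has mean $O(\delta)$ and variance $\bar V+O(\delta)$. Hence $q_t^\omega=\bar z_t+O(\delta)$ and $tG_t^\omega=1+O(\delta)$ for both $\omega$.\eproof

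\begin{lemma}\label{tails}
Let $Y_t$ be a martingale with $|Y_{t+1}-Y_t|\le Ct^{-p}$, and let $0<p'<p-1/2$. The probability that $|Y_t-Y_s|\le s^{-p'}$ for all $t\ge s\ge n$ tends to one as $n\to\infty$, at a rate that depends only on $C$, $p$ and $p'$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{tails}:}
By Doob's inequality, $\sup_{t\ge2^j}|Y_t-Y_{2^j}|$ exceeds $\frac12 2^{-(j+1)p'}$ with probability $O(2^{j(1-2p+2p')})$. These probabilities are summable in $j$. Apply the bound with $2^j\le s<2^{j+1}$.\eproof

\medskip

In particular, Lemma \ref{tails} applies with $p=1$ and $p'=1/3$ to
\[
N_t=\sum_{1\le s<t}g_s\xi_{s+1}\mathbf{1}\{|g_s|\le1/s\}.
\]
The indicator equals one at regular dates. Call date $t$ \emph{$K$-calm} if
\[
1/2\le tG_t^0\le2\qquad\text{and}\qquad t|g_t|\le K\left(|D_t|+t^{-1/3}\right).
\]

\begin{lemma}\label{calm}
Suppose that $1\le n\le t^{2/3}$ and $Q_t\le t^{1/3}$. Suppose also that every date $s\in[n,t]$ is regular with constant $C$ and satisfies, for both $\omega$,
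\[
|v_\omega(L_s)-v_\omega(L_t)|\le C|w_s-w_t|\qquad\text{and}\qquad|N_t-N_s|\le s^{-1/3}.
\]
Then date $t$ is $K$-calm, where $K$ depends only on $C$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{calm}:}
By (\ref{gap}) and (\ref{dc}), for $n\le s<t$,
\[
|w_s-w_t|\le|D_s|+|D_t|+\sum_{r=s}^{t-1}\frac2r|D_r|+s^{-1/3}.
\]
Summing over $s$ and using the Cauchy--Schwarz inequality,
\[
\sum_{s=n}^{t-1}|w_s-w_t|\le t|D_t|+3\sqrt{tQ_t}+\tfrac32t^{2/3}.
\]
Dates before $n$ contribute at most $2n/t$ to $A_t$. Hence $A_t=O(|D_t|+t^{-1/3})$, and the claim follows from regularity at date $t$.\eproof

\medskip

The next lemma is the barrier. It says that while dates are calm, a belief that is near the confounding belief has a good chance of staying near it forever.

\begin{lemma}\label{barrier}
Fix $K\ge1$ and $0<\beta'<\beta<1$. There is $\Lambda>0$, depending only on $K$ and a lower bound on $\kappa$, for which the following holds with $\Psi(x)=1-e^{-\Lambda x}$. Suppose that at date $\tau$,
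\begin{enumerate}
\item $\varepsilon\equiv c_\tau\ge\tau^{-3/5}$ and $|D_\tau|\le\beta'\varepsilon$;
\item $L_\tau$ lies in a compact interval $I$ that $w$ maps monotonically onto $[(1-\beta)\varepsilon,(1+\beta)\varepsilon]$;
\item for some $\gamma\in[\varepsilon/K,\varepsilon\tau^{1/4}]$, we have $\gamma/K\le|w'|\le K\gamma$ and $|w''|\le K\gamma^2/\varepsilon$ on $I$.
\end{enumerate}
Let $S$ be the first date after $\tau$ with $L_S\notin I$. Then
\[
P_1\big(S<\infty\text{ and all dates in }[\tau,S)\text{ are $K$-calm}\mid\F_\tau\big)
\le\frac{\Psi(|D_\tau|/\varepsilon)}{\Psi(\beta')}+o(1),
\]
where $o(1)$ tends to zero uniformly as $\gamma\to0$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{barrier}:}
Note that $\gamma\to0$ forces $\varepsilon\to0$ and $\tau\to\infty$, and that $1/\tau\le\varepsilon^{5/3}=o(\gamma)$. We follow a smoothed version of $|D_t|$, plus the total distance that $c_t$ has drifted. For $t\ge\tau$, define
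\[
\sigma_t=\frac{t^{-4/3}}\gamma,\qquad r_t(x)=\sqrt{x^2+\sigma_t^2},\qquad
X_t=r_t(D_t)+\sum_{s=\tau}^{t-1}G_s^0|D_s|,
\]
and let $e_t=(\gamma^2+1/t)\sigma_t$. Conditions 1 and 3 give
\begin{equation}\label{errors}
\sigma_\tau+\sum_{t\ge\tau}e_t\le C\left(\gamma\tau^{-1/3}+\frac{\tau^{-4/3}}\gamma\right)
\le C\varepsilon\left(\tau^{-1/12}+\tau^{-2/15}\right)=o(\varepsilon).
\end{equation}

Let $\tilde N_t=\sum_{s=\tau}^{t-1}g_s\xi_{s+1}$. By (\ref{gap}) and (\ref{dc}), $|w_t-\varepsilon|\le X_t+|\tilde N_t|$. Stop the process at the first date $t\ge\tau$ at which
\[
\text{(a) $t$ is not $K$-calm,}\qquad\text{(b) }|\tilde N_t|\ge(\beta-\beta')\varepsilon/2,\qquad\text{or (c) }X_t\ge\beta'\varepsilon .
\]
Before stopping, $|D_t|\le\varepsilon$ and $|w_t-\varepsilon|<(\beta+\beta')\varepsilon/2$. If $L_t\in I$, it is then at least $(\beta-\beta')\varepsilon/(2K\gamma)$ from the endpoints of $I$, while its next step is $O(\varepsilon)$. By induction, for small $\gamma$ the belief stays in $I$ up to and including the stopping date. On the event in the lemma, the process must therefore stop for reason (b) or (c).

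The stopped martingale $\tilde N$ has variance at most
\[
C\sum_{t\ge\tau}\frac{\varepsilon^2+t^{-2/3}}{t^2}\le C\left(\frac{\varepsilon^2}\tau+\tau^{-5/3}\right)=o(\varepsilon^2).
\]
By Doob's inequality, (b) has probability $o(1)$.

For (c), fix a date $t$ before stopping. Write $D=D_t$, $\xi=\xi_{t+1}$ and $R=r_t(D)$, so that $R\le\varepsilon$. Expand $w$ to second order, and use (\ref{dL}), (\ref{dc}) and $\gamma\le K\gamma^2/\varepsilon$. This gives
\[
D_{t+1}-D=-G_t^0D+\Gamma\xi+O\!\left(\frac{\gamma^2D^2}\varepsilon\right),
\qquad\Gamma=g_t-\frac{w'(L_t)D}{V_t}.
\]
Calmness gives $|g_t|\le o(\gamma)|D|+K\gamma\sigma_t$. So there is a constant $C_1$ such that
\begin{equation}\label{Gamma}
|\Gamma|\le C_1\gamma R,\qquad\text{and}\qquad|\Gamma|\ge\gamma|D|/C_1\ \text{ whenever }|D|\ge C_1\sigma_t .
\end{equation}
It follows that $|D_{t+1}-D|\le C\gamma R\le R/2$. Between $D$ and $D_{t+1}$ we thus have $0\le r_t''=\sigma_t^2/r_t^3\le8\sigma_t^2/R^3$, and hence
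\[
r_t(D_{t+1})-r_t(D)=\frac DR(D_{t+1}-D)+O(\gamma^2\sigma_t).
\]

Let $\Delta=r_t(D_{t+1})-r_t(D)+G_t^0|D|$. Since $\sigma_t$ decreases, $X_{t+1}\le X_t+\Delta$. Put $Y=\Gamma D/R$. Using $0\le|D|-D^2/R\le\sigma_t$, we obtain
\[
\Delta=Y\xi+O\!\left(\frac{\gamma^2D^2}\varepsilon+e_t\right).
\]
If $|D|\ge C_1\sigma_t$, then $\gamma^2D^2\le CY^2$ by (\ref{Gamma}). Otherwise, $\gamma^2D^2/\varepsilon\le\gamma^2|D|\le C_1e_t$. In either case,
\[
\Delta=Y\xi+O\!\left(\frac{Y^2}\varepsilon+e_t\right),\qquad\text{where }|Y|+e_t=o(\varepsilon).
\]
Therefore
\[
\E[\Delta\mid\F_t]\le C\left(\frac{Y^2}\varepsilon+e_t\right),\qquad
\E[\Delta^2\mid\F_t]\ge\frac{Y^2}C-\varepsilon e_t .
\]
We have $e^{-x}\ge1-x+x^2/4$ for $|x|\le1$. Taking $\Lambda=4C^2$ makes the terms in $Y^2$ cancel, so that for small $\gamma$,
\[
\E\big[e^{-\Lambda\Delta/\varepsilon}\mid\F_t\big]\ge1-C'e_t/\varepsilon
\]
for a constant $C'$. Thus the stopped process satisfies
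\[
\E[\Psi(X_{t+1}/\varepsilon)\mid\F_t]\le\Psi(X_t/\varepsilon)+C'e_t/\varepsilon .
\]
By (\ref{errors}) and optional stopping, (c) has probability at most $\Psi(|D_\tau|/\varepsilon)/\Psi(\beta')+o(1)$.\eproof

\medskip

\noindent{\bf Proof of Proposition \ref{main}:}

Let $E$ be the event that $L_t\to\infty$. We show that $P_1(E)=0$. Together with the symmetric statement for state 0, this gives $0<b_\infty<1$ almost surely. The equivalence with mutual absolute continuity holds because $e^{L_t-L_0}$ is the likelihood ratio of the first $t$ messages.

We first record some properties of $w$. We have $v_1(L)\le e^{-L}v_0(L)$ and $w'(L)=-Mf_0(-L)(1-e^{-L})$. Hence
\begin{equation}\label{compare}
v_\omega\le2w\qquad\text{and}\qquad|v_\omega'|\le2|w'|\qquad\text{for }L\ge1 .
\end{equation}
Assumption \ref{signals} gives, as $L\to\infty$,
\begin{equation}\label{mises}
\liminf\frac{|w'|}w>0\qquad\text{and}\qquad\frac{d\log|w'|}{d\log w}=\frac{w''w}{(w')^2}\to1 .
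\end{equation}
Consequently $L=O(\log(1/w))$ and $|w'|=w^{1+o(1)}$, and $|w'|$ changes by at most a bounded factor when $w$ does.

Steps 1--4 hold almost surely on $E$, with constants that may depend on the realization. They show that the hypotheses of Lemma \ref{barrier} are met infinitely often.

\smallskip
\emph{Step 1: There is $K$ such that every large $t$ with $L_t\le t^{1/3}$ is $K$-calm.}

On $E$ we have $v_\omega(L_t)\to0$, so $A_t\to0$. By the strong law, $\bar z_t\to\nu$, which lies in the interior of its support. By Lemma \ref{laplace}, all large dates are regular with a common constant.

If $Q_\infty$ were finite, then (\ref{dL}), (\ref{drift}) and the strong law would make $L_\infty$ finite. So $Q_\infty=\infty$. The same facts then give $L_t\ge(2-o(1))Q_t$, so $Q_t\le L_t$ for large $t$. The claim now follows from Lemma \ref{calm}, using (\ref{compare}) and Lemma \ref{tails}.

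\smallskip
\emph{Step 2: $c_t=(1+o(1))\bar w_t+O(t^{-1}\log t)$.}

Let $h_t=\bar w_t+w_t+t^{-1/2}$. By (\ref{compare}), $A_t=O(h_t)$. Regularity then shows that $D_t$, $1-(t+1)G_t^0$ and $(t+1)g_t$ are all $O(h_t)$. Sum (\ref{avg}) over dates and apply the strong law to the martingale term. This gives
\[
t|c_t-\bar w_t|=O\Big(\sum_{1\le s<t}h_s^2\Big)=O\Big(\sum_{s<t}w_s^2+\log t\Big),
\]
where the last step uses Hardy's inequality $\sum\bar w_s^2\le4\sum w_s^2$. Since $w_s\to0$, we have $\sum_{s<t}w_s^2=o(t\bar w_t)+O(1)$.

\smallskip
\emph{Step 3: The sequence $t^{3/5}\bar w_t$ is unbounded.}

Suppose instead that $\bar w_t\le Jt^{-3/5}$ for all large $t$, for some positive integer $J$. By Step 2, $|c_t|\le2Jt^{-3/5}$ for large $t$. Averaging over intervals $[t,2t)$ shows that $w_s\le2Js^{-3/5}$ infinitely often. Also $w_t>10Jt^{-3/5}$ infinitely often, since otherwise $Q_\infty<\infty$. So there are arbitrarily late dates $s<t$ with
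\[
w_s\le2Js^{-3/5},\qquad w_r\le10Jr^{-3/5}\ \text{ for }s\le r<t,\qquad w_t>10Jt^{-3/5}.
\]
For $s\le r<t$ we then have $|D_r|\le12Jr^{-3/5}$. Apply Lemma \ref{tails}, with $p=3/5$ and $p'=1/20$, to the martingale part of $L$, keeping only the increments at dates where this bound on $|D_r|$ holds. Together with (\ref{drift}), this gives $|L_t-L_r|=O(r^{-1/20})$ for $s\le r\le t$.

By (\ref{mises}), halving $w$ from the level $w_t>t^{-3/5}$ requires moving $L$ by at least $t^{-1/40}$. Therefore
\[
w_r\ge w_t/2>5Jt^{-3/5}\qquad\text{for }\max\{s,t/2\}\le r\le t .
\]
If $s\ge t/2$, this contradicts $w_s\le2Js^{-3/5}$. If $s<t/2$, it contradicts $\bar w_t\le Jt^{-3/5}$.

\smallskip
\emph{Step 4: There are infinitely many dates $\tau$ with $c_\tau\ge\tau^{-3/5}$ and $|D_\tau|\le\frac34c_\tau$.}

The sequence $t^{3/5}\bar w_t$ is unbounded and rises by at most 1 per step. So there are arbitrarily late $t$ with
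\[
(t+1)^{3/5}\bar w_{t+1}>t^{3/5}\bar w_t\ge2 .
\]
The first inequality gives $w_t>t\bar w_t\big((1+1/t)^{2/5}-1\big)\ge\bar w_t/3$. Let $\tau$ be the first date from $t$ on at which $w_\tau\le\bar w_\tau$. It exists because $\bar w$ tends to zero and so cannot increase forever. Since $\bar w$ does not decrease on $[t,\tau]$, we have $\bar w_\tau\ge2\tau^{-3/5}$.

We claim that $w_\tau\ge\bar w_\tau/3$. This is already shown if $\tau=t$. If $\tau>t$, then $w_{\tau-1}\ge\bar w_\tau\ge\bar w_{\tau-1}$. By Step 2 and (\ref{dL}), the last step of $L$ is $O(w_{\tau-1})$. By (\ref{mises}), such a step is too short to halve $w$, so $w_\tau\ge\bar w_\tau/2$.

Thus $w_\tau\in[\bar w_\tau/3,\bar w_\tau]$. Step 2 gives $c_\tau=(1+o(1))\bar w_\tau$, which completes this step.

\smallskip
\emph{Step 5: Conclusion.}

Let $B_n$ be the event that every date $t\ge n$ with $L_t\le t^{1/3}$ is $n$-calm. By Step 1, it suffices to show that $P_1(E\cap B_n)=0$ for each $n$. By L\'evy's zero--one law, almost surely on $E\cap B_n$,
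\begin{equation}\label{levy}
P_1(E\cap B_n\mid\F_t)\to1 .
\end{equation}

Take a late date $\tau$ from Step 4, and let $\varepsilon=c_\tau$, $\beta'=5/6$ and $\beta=11/12$. Let $I$ be the interval of positive $L$ on which $w(L)\in[(1-\beta)\varepsilon,(1+\beta)\varepsilon]$. Let $\gamma$ be the value of $|w'|$ at the point of $I$ where $w=\varepsilon$. By (\ref{mises}), the hypotheses of Lemma \ref{barrier} hold with a constant $K\ge n$ that does not depend on $\tau$, and $\gamma\to0$ along these dates.

On $I$ we have $L=O(\log\tau)$. So on $E\cap B_n$ the belief eventually leaves $I$, and all dates from $\tau$ until then are $K$-calm. By Lemma \ref{barrier},
\[
P_1(E\cap B_n\mid\F_\tau)\le\frac{\Psi(3/4)}{\Psi(5/6)}+o(1).
\]
The right-hand side is bounded away from 1 along infinitely many dates. Hence (\ref{levy}) fails almost surely on $E\cap B_n$, and this event has probability zero.\eproof

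\medskip

\noindent{\bf Proof of Corollary \ref{disagree}:}
By the strong law, the fraction of agents who take action 0 converges to $F_\omega(-L_\infty)$. This lies in $(0,1)$ by Proposition \ref{main}.

Since $L_\infty$ is finite, (\ref{dL}) gives $D_t\to0$. Hence $w(L_\infty)=\lim c_t\le\nu_+-\nu_-$. For any $x>|L_0|$, a narrow enough support therefore forces $|L_\infty|>x$. By Markov's inequality for the martingale $e^{-L_t}$,
\[
P_1(L_\infty<-x)\le e^{-x-L_0}<1 .
\]
So in state 1 the expected fraction of mistakes is at most $F_1(-x)+e^{-x-L_0}$. Also $P_1(L_\infty>x)>0$, and so $P_0(L_\infty>x)>0$ by absolute continuity. On this event, the fraction of mistakes in state 0 is at least $1-F_0(-x)$. Take $x$ large, and exchange the labels for the remaining cases.\eproof

\medskip

\noindent{\bf Proof of Proposition \ref{long}:}

Fix $0<\eta<|L_0|$. On $I_0=[L_0-\eta,L_0+\eta]$, the function $w$ is monotone, $w$ and $|w'|$ are of exact order $M$, and $|w''|$ and $|v_\omega'|$ are $O(M)$. Let $S_0$ be the first date at which $L_t\notin I_0$. We show that $P_1(S_0<\infty)\to0$. Put $\tau=\lceil M^{-9/5}\rceil$ and $n=\lceil\tau^{1/2}\rceil$.

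First, $\E[L_\tau-L_0]$ is the Kullback--Leibler divergence between the two distributions of the first $\tau$ messages. Revealing $\nu$ can only increase this divergence, so it is $O(\tau M^2)=o(1)$. By (\ref{dL}), (\ref{drift}) and Doob's inequality,
\begin{equation}\label{early}
\sup_{t\le\tau}|L_t-L_0|\to0\quad\text{in probability.}
\end{equation}

Second, fix $\alpha>0$. With probability at least $1-\alpha$, the value of $\nu$ is a fixed distance from the ends of its support. We always have $v_0\le M$ and $A_t\le2M$. By Azuma's inequality and Lemma \ref{laplace}, outside an event of probability $\alpha+o(1)$, all dates $t\ge n$ are regular with a constant that does not depend on $M$. The rest of the proof takes place outside this event.

Sum (\ref{avg}) from $n$ to $\tau-1$. The initial term $n(c_n-\bar w_n)$ is $O(nM+\sqrt n)$. The drift terms, and the variance of the martingale term stopped at the first irregular date, are
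\[
O\Big(\sum_{s=n}^{\tau-1}(M+s^{-1/2})^2\Big)=O(\log\tau).
\]
All of these are $o(\tau M)$. With (\ref{early}), it follows that $(c_\tau-w(L_0))/M$ and $D_\tau/M$ tend to zero in probability.

Third, $\E[Q_{S_0}]$ is bounded, by (\ref{drift}) and optional stopping. So $Q_{S_0}\le\tau^{1/3}$ with probability tending to one. By Lemmas \ref{tails} and \ref{calm}, outside a further event of probability $o(1)$, all dates in $[\tau,S_0)$ are $K$-calm for a constant $K$ that does not depend on $M$.

Finally, apply Lemma \ref{barrier} with $\gamma=M$, with $\beta$ small enough that $I\subset I_0$, and with $\beta'=\beta/2$. Its hypotheses hold, after enlarging $K$, because $\varepsilon$ is of order $M$ while $\tau^{-3/5}\le M^{27/25}$. Since $|D_\tau|/\varepsilon\to0$ in probability, we obtain $P_1(S_0<\infty)\le\alpha+o(1)$. As $\alpha$ is arbitrary, the proposition follows.\eproof

\medskip

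\noindent{\bf Proof of Proposition \ref{restore}:}
Among agents who do not see the record, the frequency of 0 messages converges to $\nu+v_\omega(L_0)$. Since $\nu_+-\nu_-<w(L_0)$, the ranges of this limit in the two states are disjoint. So $\omega$ is almost surely a function of the infinite record, and $b_t\to\omega$ by L\'evy's zero--one law.\eproof

\end{document}
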